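\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Polynomial Convergence for Bandit No-Regret Dynamics in Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Dadi, Panageas, Skoulakis, Viano and Cevher that Bandit Gradient Descent with Caratheodory Exploration has sublinear regret and, when run by every agent of a congestion game, reaches approximate Nash Equilibria in polynomially many rounds. The convergence proof consists of three elementary inequalities and a telescoping sum, and it uses no notion of stationarity. With $n$ agents and $m$ resources, it gives regret $\mathcal{O}(m^2T^{4/5})$ and convergence in $\mathcal{O}(n^5m^{10}/\epsilon^5)$ rounds, improving both original bounds. For Directed Acyclic Graphs (DAGs) we also obtain an exact $1$-barycentric spanner from one shortest-path tree and one longest-path tree.
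\end{abstract}

\section{Introduction}

In a congestion game, each of $n$ agents picks a set of resources out of $m$ available ones, and the price of a resource depends on how many agents picked it. Routing is the standard example: the resources are the edges of a graph, and each agent picks a path to its destination. Every such game has a Nash Equilibrium (NE) \cite{Ros73}. It is less clear how selfish agents would find one, particularly under \textit{bandit feedback}, where an agent sees nothing but its own total cost.

A selfish agent has good reason to use a \textit{no-regret} algorithm, which does almost as well as the best fixed strategy whatever the others do. On its own, however, low regret only leads to Coarse Correlated Equilibria. Cui, Xiong, Fazel and Du \cite{CXFD22} designed bandit dynamics that reach an $\epsilon$-approximate NE in $\mathrm{poly}(n,m,1/\epsilon)$ rounds, and asked whether a no-regret algorithm can do the same. Panageas et al.\ \cite{PSVWC23} settled the semi-bandit case. Dadi et al.\ \cite{DPSVC24} (see also \cite{WINE24}) settled the bandit case with \textit{Bandit Gradient Descent with Caratheodory Exploration} (BGD-CE).

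\subsection{Our Contribution and Techniques}

We reprove the theorem of \cite{DPSVC24}, with the same update rule and the same notions of regret and convergence.

\medskip
\noindent\textbf{Informal Theorem}~\textit{An agent running BGD-CE has regret $\mathcal{O}(m^2T^{4/5})$ with high probability. If every agent runs it, the expected average Nash gap is at most $\epsilon$ after $\mathcal{O}(n^5m^{10}/\epsilon^5)$ rounds.}
\medskip

\noindent Our analysis covers all non-increasing step sizes and exploration rates. For the bounds above we keep the orders $t^{-3/5}$ and $t^{-1/5}$ of \cite{DPSVC24} and retune the constants. The agents need not know $n$, $T$ or $\epsilon$.

\begin{table}[h]
\centering
\caption{Guarantees for resource costs in $[0,1]$. $^\star$These are the formal statements in Section~2.3 of \cite{DPSVC24}. The informal theorem there reports $m^{2.8}T^{4/5}$ and $n^{13.5}m^9/\epsilon^5$, and the last row improves on those as well.}
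\smallskip
\begin{tabular}{lcc}
\hline
Method & Regret & Rounds to $\epsilon$-NE\\
\hline
BGD-CE, analysis of \cite{DPSVC24}$^\star$ & $\tilde{\mathcal{O}}(m^{5.5}T^{4/5})$ & $\mathcal{O}(n^{13}m^{13}/\epsilon^5)$\\
BGD-CE, this work & $\mathcal{O}(m^{2}T^{4/5})$ & $\mathcal{O}(n^{5}m^{10}/\epsilon^5)$\\
BGD-CE with an optimal design (Remark~\ref{r:design}) & $\mathcal{O}(m^{1.6}T^{4/5})$ & $\mathcal{O}(n^{5}m^{8}/\epsilon^5)$\\
\hline
\end{tabular}
\end{table}

\noindent\textbf{Our Techniques} When all agents run BGD-CE, their joint iterate $\alpha^t$ follows projected stochastic gradient descent on a non-convex potential $\Phi$. The proof in \cite{DPSVC24} studies the \textit{gradient} of the Moreau envelope of $\Phi$. It quotes the differentiability and smoothness of the envelope, shows that its gradient correlates with $\nabla\Phi$, and deduces that this gradient is small on average. It then passes to a projected stationarity gap, and from there to the Nash gap.

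We replace these five steps by an argument that uses only the definition of the envelope's \textit{value},
\[
V_t=\min_y\Big\{\Phi(y)+\tfrac L2\norm{y-\alpha^t}^2\Big\}.
\]
A minimum is bounded by trying a point, and we try two. First, let one agent move a short way toward its best response. Since $\Phi$ is affine in that agent's strategy, this bounds the Nash gap directly in terms of $\Phi(\alpha^t)-V_t$. Second, reuse the minimizer of round $t$ in round $t+1$. This bounds $\Phi(\alpha^t)-V_t$ in terms of the expected value of $V_t-V_{t+1}$, which telescopes.

The regret bound uses the same projection inequality and the same telescoping sum. By moving the comparator along with the feasible set, we avoid the auxiliary iterates and the projection formula of \cite{DPSVC24}, and one martingale suffices. Apart from basic calculus and convexity, the two proofs quote only the Azuma--Hoeffding inequality.

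\subsection{Related Work}

\noindent\textbf{Online Learning and Nash Equilibrium} The closest works are \cite{PSVWC23,DPSVC24}. The algorithm and its bounded-away polytopes are theirs, and Lemmas~\ref{l:estimator} and~\ref{l:potential} below reprove facts that they also use. Dong, Wang and Yu \cite{DWY24} study a Frank--Wolfe method with recursive gradient estimates in potential games, and outline an extension to congestion games. Michou, Kontalexi and Fotakis \cite{MKF26} prove last-iterate convergence in symmetric games with semi-bandit feedback, for dynamics that can have linear regret against other opponents.

\smallskip
\noindent\textbf{Non-Convex Stochastic Optimization} Measuring progress by the Moreau envelope and reusing the previous minimizer are ideas of Davis and Drusvyatskiy \cite{DD19}. Fatkhullin and He \cite{FH24} bound a stationarity measure by the difference between a function and its envelope. Our Step~1 in Section~\ref{s:nash} is a counterpart of their inequality for games. It tests the minimum with a Frank--Wolfe step of a single agent, which yields the Nash gap itself.

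\smallskip
\noindent\textbf{Bandits and Online Learning} The regret proof follows Zinkevich's analysis of Online Gradient Descent with a moving comparator \cite{Z03}. Barycentric spanners are due to Awerbuch and Kleinberg \cite{AK04}, and the cost estimator to Dani, Hayes and Kakade \cite{DHK07}.

\section{Preliminaries and Results}

Vector norms are Euclidean, matrix norms are operator norms, and $\Pi_K$ is the Euclidean projection onto $K$.

\subsection{Congestion games}

We identify sets of resources with their indicator vectors, so agent $i\in[n]$ has a strategy space $\calS_i\subseteq\{0,1\}^m$. We ignore agents whose only strategy is the empty set. Resource $e$ has a cost function $c_e:\mathbb{N}\to[0,c_{\max}]$. In the profile $p=(p_i,p_{-i})$, agent $i$ pays
\begin{equation}\label{e:cost}
C_i(p)=\ip{c(p_{-i})}{p_i},\qquad\text{where}\quad c(p_{-i})_e=c_e\Big(1+\sum_{j\ne i}p_{je}\Big).
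\end{equation}
For a profile $\pi=(\pi_1,\dots,\pi_n)$ of mixed strategies, $C_i(\pi)$ is the expected cost under independent draws $p_j\sim\pi_j$.

\begin{definition}[Nash gap]
Let $\gap(\pi)=\max_{i\in[n]}\max_{q\in\calS_i}\,[C_i(\pi)-C_i(q,\pi_{-i})]$. The profile $\pi$ is an $\epsilon$-approximate mixed NE if $\gap(\pi)\le\epsilon$.
\end{definition}

\noindent By linearity, allowing mixed deviations would not change the gap.

\subsection{Bandit Dynamics in Congestion Games}

In round $t$, agent $i$ chooses a mixed strategy $\pi_i^t$. An adversary, who knows $\pi_i^t$ and the past, chooses a vector $c^t$ with $\norm{c^t}_\infty\le c_{\max}$. The agent then draws $p_i^t\sim\pi_i^t$ and is told only $l_i^t=\ip{c^t}{p_i^t}$. Repeated play of the game, with independent draws, is the special case $c^t=c(p_{-i}^t)$.

\begin{definition}[Regret]
$\Reg_T=\max_{q\in\calS_i}\sum_{t=1}^T\ip{c^t}{p_i^t-q}$.
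\end{definition}

\subsection{Our Results}

In this subsection, BGD-CE is Algorithm~\ref{a:bgd} run on costs divided by $c_{\max}$, with a $1$-spanner and with
\[
\mu_t=\min\{1,\,m\,t^{-1/5}\},\qquad \gamma_t=\mu_t^3/m^5 .
\]

\begin{theorem}[No-Regret]\label{t:regret}
Let $T\ge1$ and $\delta\in(0,1)$. Against any adaptive adversary, BGD-CE satisfies
\[
\Reg_T\le c_{\max}\,m^2\,T^{4/5}\Big(8+5\sqrt{\ln(2/\delta)}\Big)
\]
with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}[Convergence to NE]\label{t:nash}
If every agent runs BGD-CE, then for all $T\ge1$,
\[
\frac1T\,\E\Big[\sum_{t=1}^T\gap(\pi^t)\Big]\le 6\,c_{\max}\,n\,m^2\,T^{-1/5}.
\]
This is at most $\epsilon$ for all $T\ge(6c_{\max}nm^2/\epsilon)^5$.
\end{theorem}

\begin{corollary}
For such $T$, each of the following holds with probability at least $1-\delta$:
\begin{itemize}
\item the profile of a uniformly random round is an $\epsilon/\delta$-approximate mixed NE;
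\item at least $(1-\delta)T$ of the profiles are $\epsilon/\delta^2$-approximate mixed NE.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Markov's inequality to the gap of a random round, and to the average gap. If the average is at most $\epsilon/\delta$, then at most $\delta T$ gaps exceed $\epsilon/\delta^2$.
\end{proof}

\begin{theorem}[DAGs]\label{t:dag}
If $\calS_i$ is the set of $(s_i,t_i)$-paths of a DAG, a $1$-spanner can be computed in polynomial time. Each round of BGD-CE then takes $\mathrm{poly}(m)$ arithmetic operations and one projection onto a polytope given by $\mathcal{O}(m)$ linear constraints.
\end{theorem}

\noindent From now on we rescale so that $c_{\max}=1$. Section~\ref{s:alg} describes the algorithm. Section~\ref{s:dag} proves Theorem~\ref{t:dag} and is not needed elsewhere. Section~\ref{s:proofs} proves Theorems~\ref{t:regret} and~\ref{t:nash}.

\section{Bandit Gradient Descent with Caratheodory Exploration}\label{s:alg}

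We fix an agent and drop the index $i$ wherever only one agent is involved.

\subsection{Barycentric Spanners and Bounded-Away Polytopes}

Let the columns of $B\in\R^{m\times d}$ be a basis of the span of $\calS$, so that $1\le d\le m$. Each $p\in\calS$ has coordinates $a(p)\in\R^d$, defined by $p=Ba(p)$.

\begin{definition}[$\vartheta$-spanner \cite{AK04}]
The basis is a $\vartheta$-spanner if it consists of elements of $\calS$ and $\norm{a(p)}_\infty\le\vartheta$ for all $p\in\calS$.
\end{definition}

\noindent By Cramer's rule, $d$ elements of $\calS$ that span a parallelepiped of maximum volume form a $1$-spanner. Let $\nu$ be the uniform distribution on a $\vartheta$-spanner and let $R=\vartheta\sqrt m$. All that we use about the basis $B$ and the distribution $\nu$ on $\calS$ is
\begin{equation}\label{e:frame}
\norm{a(p)}\le R\quad\text{for all }p\in\calS,\qquad\qquad \E_{p\sim\nu}\big[a(p)a(p)^\top\big]=I/d .
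\end{equation}
Taking traces gives $R\ge1$ and $\norm{B}^2\le\mathrm{tr}(BB^\top)=d\,\E_{p\sim\nu}\norm{p}^2\le m^2$.

\begin{definition}[Bounded-away polytope \cite{DPSVC24}]
Let $\calD=\mathrm{conv}\{a(p):p\in\calS\}$ and $\bar a=\E_{p\sim\nu}[a(p)]$. For $\mu\in[0,1]$, let $\calD^\mu=(1-\mu)\calD+\mu\bar a$.
\end{definition}

\noindent Since $\calD$ is convex and contains $\bar a$, the sets $\calD^\mu$ grow toward $\calD$ as $\mu$ decreases. They have diameter at most $2R$. A pure strategy $q$ is represented in $\calD^\mu$ by the point $a^\mu(q)=(1-\mu)a(q)+\mu\bar a$. Because $B\bar a$ and $q$ lie in $[0,1]^m$,
\begin{equation}\label{e:shift}
\ip{c}{Ba^\mu(q)-q}=\mu\ip{c}{B\bar a-q}\le m\mu\qquad\text{whenever }\norm{c}_\infty\le1 .
\end{equation}

\subsection{The Algorithm and its Guarantees}

\begin{algorithm}[ht]
\caption{BGD-CE \cite{DPSVC24}, in spanner coordinates}\label{a:bgd}
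\begin{algorithmic}[1]
\STATE \textbf{Input:} non-increasing sequences $\gamma_t>0$ and $\mu_t\in(0,1]$, and any $\alpha^1\in\calD^{\mu_1}$.
\FOR{$t=1,2,\dots$}
\STATE Write $\alpha^t=(1-\mu_t)z+\mu_t\bar a$ with $z\in\calD$.
\STATE Find a distribution $\tau$ on $\calS$ with mean $Bz$ (a Caratheodory decomposition).
\STATE Play $p^t\sim\pi^t=(1-\mu_t)\tau+\mu_t\nu$ and observe $l^t=\ip{c^t}{p^t}$.
\STATE Set $g^t=l^t\,N_t^{-1}a(p^t)$, where $N_t=\E_{p\sim\pi^t}[a(p)a(p)^\top]$.
\STATE Set $\alpha^{t+1}=\Pi_{\calD^{\mu_{t+1}}}(\alpha^t-\gamma_tg^t)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\noindent The mean of $\pi^t$ in Algorithm~\ref{a:bgd} is $B\alpha^t$. In \cite{DPSVC24} the step direction is written with a pseudoinverse, as $l^tB^\top(BN_tB^\top)^+p^t$. This equals $g^t$ because $B$ has independent columns.

\begin{lemma}[Estimator]\label{l:estimator}
Conditionally on the past and on $c^t$,
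\[
\E[g^t]=B^\top c^t,\qquad \norm{g^t}\le m^2R/\mu_t,\qquad \E\norm{g^t}^2\le m^4/\mu_t .
\]
\end{lemma}
\begin{proof}
By \eqref{e:frame} we have $N_t\succeq(\mu_t/d)I$, so $N_t$ is invertible and $\norm{N_t^{-1}}\le m/\mu_t$. The first claim follows from $g^t=N_t^{-1}a(p^t)a(p^t)^\top B^\top c^t$, and the second from $|l^t|\le m$. Finally,
\[
\E\norm{g^t}^2\le m^2\,\mathrm{tr}(N_t^{-1}N_tN_t^{-1})=m^2\,\mathrm{tr}(N_t^{-1})\le m^4/\mu_t.\qedhere
\]
\end{proof}

Theorems~\ref{t:regret} and~\ref{t:nash} are special cases of the next two bounds, which hold for all inputs of Algorithm~\ref{a:bgd}.

\begin{theorem}\label{t:regret-general}
Against any adaptive adversary, with probability at least $1-\delta$,
\[
\Reg_T\le\frac{6R^2}{\gamma_T}+\sum_{t=1}^T\Big(m\mu_t+\frac{m^4R^2\gamma_t}{2\mu_t^2}\Big)+\frac{3m^2R^2}{\mu_T}\sqrt{2mT\ln(2/\delta)} .
\]
\end{theorem}

\begin{theorem}\label{t:nash-general}
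Suppose all agents run Algorithm~\ref{a:bgd} with the same $\gamma_t$ and $\mu_t$, and \eqref{e:frame} holds for each of them. Then for every $\theta\in(0,1]$,
\[
\E\Big[\sum_{t=1}^T\gap(\pi^t)\Big]\le m\sum_{t=1}^T\mu_t+2nm^2R^2\theta\,T+\frac1\theta\Big(\frac1{m\gamma_T}+\frac{nm^4}2\sum_{t=1}^T\frac{\gamma_t}{\mu_t}\Big).
\]
\end{theorem}

\section{Implementing Algorithm~\ref{a:bgd} in Polynomial Time for DAGs}\label{s:dag}

As in \cite{DPSVC24}, we build a spanner by extending single edges to full paths. Our rule is to reach the edge by the lightest route and to leave it by the heaviest.

Delete all edges and vertices that lie on no $(s_i,t_i)$-path. Give the $k$-th edge weight $2^k$, so that different edge sets have different weights. For a vertex $v$, let $P_v$ be the lightest path from $s_i$ to $v$, and let $Q_v$ be the heaviest path from $v$ to $t_i$. In a DAG, both are found in polynomial time by dynamic programming. For an edge $e=(u,v)$ and an inner vertex $w\notin\{s_i,t_i\}$, define the $(s_i,t_i)$-paths
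\[
b(e)=P_u+e+Q_v,\qquad b(w)=P_w+Q_w .
\]
Subpaths of lightest paths are lightest, and likewise for heaviest paths. Hence
\begin{equation}\label{e:tree}
b(w)=b(e)\quad\text{if $e$ is the last edge of $P_w$ or the first edge of $Q_w$.}
\end{equation}

\begin{lemma}[$1$-Spanner]\label{l:spanner}
The set $\calB$ of distinct paths of the form $b(e)$ is a $1$-spanner.
\end{lemma}
\begin{proof}
Every $(s_i,t_i)$-path $p$ satisfies
\begin{equation}\label{e:expand}
p=\sum_{e\text{ edge of }p}b(e)\;-\sum_{w\text{ inner vertex of }p}b(w),
\end{equation}
because the two edges of $p$ at $w$ contribute $Q_w$ and $P_w$ to the first sum. By \eqref{e:tree}, all terms lie in $\calB$.

\textit{Coefficients.} List the edges and inner vertices of $p$ in order, and call them items. Their signs in \eqref{e:expand} alternate. Suppose that item $x$ precedes item $y$ and $b(x)=b(y)=b$. The part of $b$ before $y$ is lightest, and the part after $x$ is heaviest. The part between $x$ and $y$ is both, so it is the only path between its endpoints, and $p$ follows it too. Every item $z$ between $x$ and $y$ therefore lies on $b$, with a lightest path before it and a heaviest path after it. That is, $b(z)=b$. So equal terms of \eqref{e:expand} are consecutive along $p$, and their signs add up to $-1$, $0$ or $1$.

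\textit{Independence.} Charging each inner vertex to the edge that enters it shows that the coefficient vector in $\R^{\calB}$ given by \eqref{e:expand} is a linear function of $p$. Take $p=b(e)$ with $e=(u,v)$. By \eqref{e:tree}, each edge of $P_u$ cancels against its head and each edge of $Q_v$ against its tail, leaving only the term $b(e)$. A linear map thus sends the elements of $\calB$ to distinct standard basis vectors, so they are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dag}]
Lemma~\ref{l:spanner} gives the spanner. A unit $(s_i,t_i)$-flow in a DAG splits into at most $m$ paths: repeatedly take a path in its support and subtract the bottleneck value. This implements line~4. It also shows that $\mathrm{conv}(\calS_i)$ is the unit flow polytope, so $\calD^\mu$ is given by $\mathcal{O}(m)$ linear constraints. Since $\pi^t$ is supported on at most $2m$ paths, lines~5 and~6 take $\mathrm{poly}(m)$ operations.
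\end{proof}

\noindent The projection is a convex quadratic program, and such programs with rational data are solvable in polynomial time \cite{KTK80}. Like \cite{DPSVC24}, we do not track numerical precision across rounds.

\section{Proofs}\label{s:proofs}

Both proofs use two standard facts. First, projecting onto a convex set does not increase the distance to any of its points. As $\calD^{\mu_t}\subseteq\calD^{\mu_{t+1}}$, this gives
\begin{equation}\label{e:step}
\norm{\alpha^{t+1}-y}^2\le\norm{\alpha^t-y}^2-2\gamma_t\ip{g^t}{\alpha^t-y}+\gamma_t^2\norm{g^t}^2\qquad\text{for all }y\in\calD^{\mu_t}.
\end{equation}
Second, since $\gamma_t$ is non-increasing, any numbers $w_t\in[0,W]$ satisfy
\begin{equation}\label{e:telescope}
\sum_{t=1}^T\frac{w_t-w_{t+1}}{\gamma_t}\le\frac{w_1}{\gamma_1}+\sum_{t=2}^Tw_t\Big(\frac1{\gamma_t}-\frac1{\gamma_{t-1}}\Big)\le\frac W{\gamma_T}.
\end{equation}

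\subsection{Regret analysis (Proof of Theorem~\ref{t:regret-general})}

Fix $q\in\calS$ and let $y^t=a^{\mu_t}(q)$. By \eqref{e:shift},
\begin{equation}\label{e:split}
\ip{c^t}{p^t-q}\le m\mu_t+\ip{g^t}{\alpha^t-y^t}+Z_t,\qquad Z_t:=\ip{c^t}{p^t-By^t}-\ip{g^t}{\alpha^t-y^t}.
\end{equation}

We have $\norm{y^{t+1}-y^t}\le2R(\mu_t-\mu_{t+1})$, and all distances in $\calD$ are at most $2R$. Replacing $y^t$ by $y^{t+1}$ therefore raises the squared distance to $\alpha^{t+1}$ by at most $8R^2(\mu_t-\mu_{t+1})$. With $w_t=\norm{\alpha^t-y^t}^2+8R^2\mu_t\in[0,12R^2]$, inequalities \eqref{e:step} and \eqref{e:telescope} and Lemma~\ref{l:estimator} give
\[
\sum_{t=1}^T\ip{g^t}{\alpha^t-y^t}\le\sum_{t=1}^T\Big(\frac{w_t-w_{t+1}}{2\gamma_t}+\frac{\gamma_t}2\norm{g^t}^2\Big)\le\frac{6R^2}{\gamma_T}+\sum_{t=1}^T\frac{m^4R^2\gamma_t}{2\mu_t^2}.
\]

By Lemma~\ref{l:estimator}, $Z_t$ has mean zero given the past and $c^t$. Moreover, $|Z_t|\le m+2m^2R^2/\mu_t\le H$ for $t\le T$, where $H=3m^2R^2/\mu_T$. The Azuma--Hoeffding inequality states that a sum of $T$ martingale differences bounded by $H$ exceeds $H\sqrt{2T\ln(1/\delta')}$ with probability at most $\delta'$. Take $\delta'=2^{-m}\delta$, so that $\ln(1/\delta')\le m\ln(2/\delta)$. Summing \eqref{e:split} over $t$ and taking a union bound over the at most $2^m$ strategies $q$ proves the theorem. \qed

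\subsection{Convergence to Nash (Proof of Theorem~\ref{t:nash-general})}\label{s:nash}

In this subsection $\alpha^t$ and $g^t$ collect the vectors of all agents, and $\calD$ and $\calD^\mu$ are the products of their polytopes. Inequality \eqref{e:step} still holds, by summing over the agents. We use Rosenthal's potential \cite{Ros73}, extended to mixed strategies.

\begin{lemma}[Potential]\label{l:potential}
Let $L=nm^2$. There is a polynomial $\Phi$, with values in $[0,nm]$ on $\calD$, such that:
\begin{enumerate}
\item[(i)] $\Phi$ is affine in each block $\alpha_i$, and $\nabla_i\Phi(\alpha)=B_i^\top\E[c(p_{-i})]$ whenever the strategies $p_j$ are drawn independently with means $B_j\alpha_j$;
\item[(ii)] $\Phi(y)+\frac L2\norm{y-\alpha}^2\ge\Phi(\alpha)+\ip{\nabla\Phi(\alpha)}{y-\alpha}$ for all $\alpha,y\in\calD$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in[0,1]^{n\times m}$, let $\xi_{je}$ be independent Bernoulli variables with means $x_{je}$, and set
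\[
F(x)=\sum_{e}\E\Big[\sum_{k=1}^{\xi_{1e}+\dots+\xi_{ne}}c_e(k)\Big]\in[0,nm],\qquad \Phi(\alpha)=F(B_1\alpha_1,\dots,B_n\alpha_n).
\]
The term of resource $e$ is a multilinear polynomial in $x_{1e},\dots,x_{ne}$, and
\[
\partial F/\partial x_{ie}=\E\Big[c_e\Big(1+\sum_{j\ne i}\xi_{je}\Big)\Big].
\]
Comparing with \eqref{e:cost} proves (i). The Hessian of $F$ is block diagonal, with one $n\times n$ block per resource. Each entry is a difference of two numbers in $[0,1]$, so this Hessian has norm at most $n$. Since $\norm{B_i}\le m$, the Hessian of $\Phi$ has norm at most $L$ on $\calD$, and Taylor's theorem gives (ii).
\end{proof}

Let $\E_t$ denote expectation given the rounds before $t$. Applying Lemma~\ref{l:estimator} to each agent $i$ with $c^t=c(p_{-i}^t)$, and then (i), we get
\begin{equation}\label{e:moments}
\E_t[g^t]=\nabla\Phi(\alpha^t),\qquad \E_t\norm{g^t}^2\le nm^4/\mu_t .
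\end{equation}
Define
\[
V_t=\min_{y\in\calD^{\mu_t}}\Big\{\Phi(y)+\tfrac L2\norm{y-\alpha^t}^2\Big\},
\]
and let $y^t$ be any minimizer, chosen before the draws of round $t$. Trying $y=\alpha^t$ shows that $V_t\in[0,nm]$.

\medskip
\noindent\textit{Step 1: try a unilateral deviation.} Let agent $i$ and strategy $q$ attain $\gap(\pi^t)$. Then $\gap(\pi^t)=\ip{\bar c}{B_i\alpha_i^t-q}$ with $\bar c=\E_t[c(p_{-i}^t)]$. Obtain $y\in\calD^{\mu_t}$ from $\alpha^t$ by moving block $i$ a fraction $\theta$ of the way to $a^{\mu_t}(q)$. By (i) and \eqref{e:shift}, this lowers $\Phi$ by at least $\theta(\gap(\pi^t)-m\mu_t)$. Since $\norm{y-\alpha^t}\le2R\theta$,
\begin{equation}\label{e:one}
\theta\big(\gap(\pi^t)-m\mu_t\big)-2LR^2\theta^2\;\le\;\Phi(\alpha^t)-V_t .
\end{equation}

\noindent\textit{Step 2: linearize.} Property (ii) with $\alpha=\alpha^t$ and $y=y^t$ reads
\begin{equation}\label{e:two}
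\Phi(\alpha^t)-V_t\;\le\;\ip{\nabla\Phi(\alpha^t)}{\alpha^t-y^t}.
\end{equation}

\noindent\textit{Step 3: try the previous minimizer.} Since $y^t\in\calD^{\mu_{t+1}}$, inequality \eqref{e:step} gives
\[
V_{t+1}\le\Phi(y^t)+\tfrac L2\norm{y^t-\alpha^{t+1}}^2\le V_t-L\gamma_t\ip{g^t}{\alpha^t-y^t}+\tfrac L2\gamma_t^2\norm{g^t}^2 .
\]
Taking $\E_t$ and using \eqref{e:moments},
\begin{equation}\label{e:three}
\ip{\nabla\Phi(\alpha^t)}{\alpha^t-y^t}\;\le\;\frac{V_t-\E_t[V_{t+1}]}{L\gamma_t}+\frac{nm^4\gamma_t}{2\mu_t}.
\end{equation}

\noindent Chain \eqref{e:one}, \eqref{e:two} and \eqref{e:three}, take expectations, and sum over $t\le T$. By \eqref{e:telescope} with $w_t=\E[V_t]$, the terms containing $V_t$ add up to at most $nm/(L\gamma_T)=1/(m\gamma_T)$. Dividing by $\theta$ proves the theorem. \qed

\subsection{Choice of parameters (Proof of Theorems~\ref{t:regret} and~\ref{t:nash})}

Set
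\[
\mu_t=\min\{1,(m^3R^4/t)^{1/5}\},\qquad \gamma_t=\frac{\mu_t^3}{m^4R^2},\qquad \rho=(m^3R^4/T)^{1/5}.
\]
We claim that
\begin{equation}\label{e:final}
\Reg_T\le m\rho T\big(8+5\sqrt{\ln(2/\delta)}\big),\qquad\qquad \E\Big[\sum_{t=1}^T\gap(\pi^t)\Big]\le6nm\rho T,
\end{equation}
where the first bound holds with probability at least $1-\delta$ and the second when all agents run the algorithm. If $\rho\ge1$ both are trivial, as each round contributes at most $m$. Otherwise,
\[
\mu_T=\rho,\qquad \frac1{\gamma_T}=\frac{m\rho^2T}{R^2},\qquad \sum_{t=1}^T\mu_t\le\tfrac54\rho T,\qquad \sum_{t=1}^T\mu_t^2\le\tfrac53\rho^2T .
\]
The bound of Theorem~\ref{t:regret-general} is then at most
\[
6m\rho^2T+\tfrac54\big(m+\tfrac12\big)\rho T+3m\rho^{3/2}T\sqrt{2\ln(2/\delta)} .
\]
The bound of Theorem~\ref{t:nash-general}, with $\theta=\rho/(mR^2)\le1$, is at most $\big(\tfrac54+2n+1+\tfrac56n\big)m\rho T$. This proves \eqref{e:final}. For a $1$-spanner we have $R=\sqrt m$ and $\rho=mT^{-1/5}$, which gives Theorems~\ref{t:regret} and~\ref{t:nash}. \qed

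\begin{remark}\label{r:design}
A $\vartheta$-spanner costs only a factor $\vartheta^{4/5}$ in \eqref{e:final}. One can also improve on spanners by exploring with an optimal design, as \cite{CXFD22} do. The Kiefer--Wolfowitz theorem \cite{KW60} provides a distribution $\nu$ on $\calS$ such that $M=\E_{p\sim\nu}[pp^\top]$ has rank $d$ and $p^\top M^+p\le d$ for all $p\in\calS$. Choose $B\in\R^{m\times d}$ with $BB^\top=dM$. Then \eqref{e:frame} holds with $R=1$, and \eqref{e:final} gives regret $\mathcal{O}(m^{8/5}T^{4/5})$ and convergence in $\mathcal{O}(n^5m^8/\epsilon^5)$ rounds.
\end{remark}

\section{Conclusion}

Both guarantees of BGD-CE follow from the projection inequality \eqref{e:step}. Comparing with a fixed strategy bounds the regret, and comparing with the best nearby profile bounds the Nash gap. The argument lowers the exponents of $n$ and $m$ but leaves the rate $T^{-1/5}$ unchanged. We do not know whether this rate is tight for BGD-CE.

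\end{document}
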